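\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\series}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\term}[1]{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Krull dimension for free pro-$p$ groups]{Krull dimension and
  adjoining roots\\ in free pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull dimension, limit groups, free pro-$p$ groups, parafree groups}
\subjclass[2020]{Primary: 20F70; Secondary: 20E18, 20E05, 20F14}

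\begin{document}

\begin{abstract}
  Louder proved that affine space over a free group has finite Krull
  dimension, answering a question of Sela. We show that the same
  question has a negative answer for free pro-$p$ groups, already in one
  variable. In $n$ variables there is a chain of irreducible algebraic
  sets of order type $\omega^n$. As a consequence there is an infinite
  chain of proper epimorphisms between three-generator fully residually
  parafree groups.
\end{abstract}

\maketitle

\section{Introduction}

A chain of proper epimorphisms between $n$-generator limit groups has
length bounded in terms of $n$. This is Louder's theorem that algebraic
sets over a free group have finite Krull dimension~\cite{Lou12}. Its proof
rests on the rigidity of adjoining roots, which is established by means of
Scott complexity in~\cite{Lou13}.

In this paper we ask what happens to the theorem when the free group is
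replaced by its pro-$p$ completion. The completion resembles a free group
in many respects: centralizers of nontrivial elements are abelian and
malnormal, and two elements either commute or generate a free group. It
has far more roots, however. One can even extract a root of a word that
involves the root being extracted. We show that these \emph{implicit}
roots make the Krull dimension infinite.

\begin{definition}[\cite{BMR}]
  Let $G$ be a group. A \term{word} is an element of the abstract free
  product $G[x_1,\dotsc,x_n]=G*\langle x_1,\dotsc,x_n\rangle$. A word
  \term{vanishes} at a point of $G^n$ if its value there is $1$. For
  $S\subset G^n$ let $I(S)$ be the set of words vanishing on $S$. The
  common zero set $V(\Sigma)$ of a set $\Sigma$ of words is an
  \term{algebraic set}, and the \term{closure} of $S$ is
  $\overline{S}=V(I(S))$.

  A nonempty set $S$ is \term{irreducible} if, given finitely many words
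  outside $I(S)$, there is a point of $S$ at which none of them vanishes.
  The \term{Krull dimension} of $G^n$ is the supremum of the lengths of
  finite chains of irreducible algebraic subsets.
\end{definition}

This is the usual notion of irreducibility for the Zariski topology, and it
passes from $S$ to $\overline{S}$. Throughout, $p$ is a prime, $F$ is the
free group on $y_1,\dotsc,y_r$ with $r\geq2$, and $\FF$ is the pro-$p$
completion of $F$.

\begin{theorem}[Transfinite chains of irreducible sets]
  \label{main}
  For every $n\geq1$ there are proper irreducible algebraic sets
  $V_\gamma\subset\FF^n$, indexed by the ordinals $\gamma<\omega^n$, such
  that
  \[V_\beta\subsetneq V_\gamma\quad\text{whenever}\quad\beta<\gamma.\]
  In particular $\FF^n$ has infinite Krull dimension.
\end{theorem}

The length of the chain does not come from a growing number of parameters.
Every $V_\gamma$ is the closure of a family with $n$ $p$-adic parameters.
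The mechanism is visible in the first step.

\begin{example}[One curve in the closure of another]
  Let $a=y_1$ and $b=y_2$. For each $\alpha\in\Zp$ the equation
  \[x=b\,[x,a]^{\alpha}\]
  has exactly one solution in $\FF$. The solutions form a curve on which
  $[b^{-1}x,[x,a]]$ vanishes. This curve is disjoint from the centralizer
  of $a$, as one sees by abelianizing. Nevertheless, by
  Theorem~\ref{degeneration}, every word that vanishes on the curve also
  vanishes on that centralizer. Informally, the centralizer is what one
  finds at $\alpha=\infty$, where the equation becomes $[x,a]=1$.
\end{example}

The proper irreducible algebraic subsets of the line over $F$ are points
and cosets of maximal cyclic subgroups~\cite{CR}. The line over $\FF$ is
very different.

\begin{theorem}[The affine line]
  \label{line}
  Let $Z\subset\FF$ be an algebraic set and let $E\subset\FF\setminus Z$ be
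  finite. Then some irreducible algebraic set contains $Z$ and is disjoint
  from $E$. Moreover, every countable partially ordered set in which each
  element has finitely many predecessors embeds in the partially ordered
  set of irreducible algebraic subsets of $\FF$.
\end{theorem}

We briefly review related work. Myasnikov and Romanovskiy proved that Krull
dimension is finite over free solvable groups~\cite{MR}. Over a free Lie
algebra on an infinite field it is infinite, because the algebraic geometry
of the ground field embeds there, by a theorem of Daniyarova and
Remeslennikov~\cite{DR}. Those chains come from linear spaces of growing
dimension.

Pro-$p$ analogues of limit groups were introduced by Kochloukova and
Zalesskii~\cite{KZ}. Algebraic geometry over $\FF$, with pro-$p$ words as
equations, is studied by Casals-Ruiz, Kazachkov and
Remeslennikov~\cite{CKR}. Jaikin-Zapirain showed that repeatedly adjoining
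ordinary roots and $p$-adic powers to $F$ inside $\FF$ produces the expected
amalgams~\cite{JZ}. We know of no earlier result on the Krull dimension of
$\FF^n$.

Theorem~\ref{main} has a counterpart for finitely generated groups.
Following Baumslag~\cite{Bau67}, a group is \term{parafree} if it is
residually nilpotent and has the lower central quotients of a free group.

\begin{corollary}
  \label{groups}
  Let $r=2$.
  \begin{enumerate}
  \item For every $n\geq1$ there are $(n+2)$-generator groups $L_\gamma$,
    $\gamma<\omega^n$, with proper epimorphisms $L_\gamma\onto L_\beta$ for
    all $\beta<\gamma$. Every finite subset of $L_\gamma$ is mapped
    injectively by some homomorphism onto a parafree subgroup of $\FF$.
  \item There is an infinite sequence
    $\dotsb\onto\mathbf{L}_2\onto\mathbf{L}_1\onto\mathbf{L}_0$ of proper
    continuous epimorphisms between three-generator pro-$p$ groups, each
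    fully residually free pro-$p$.
  \end{enumerate}
\end{corollary}

Thus Louder's bound fails for three-generator groups as soon as ``fully
residually free'' is weakened to ``fully residually parafree''. Three
generators are necessary in the corollary, since a nonabelian two-generator
group that is residually $\FF$ is free (Lemma~\ref{facts}).

Our results are lower bounds. We do not know whether $\FF^n$ has a chain of
proper irreducible sets longer than $\omega^n$. The method also says nothing
about free $\mathbb{Q}$-groups, in which only ordinary roots are adjoined.

\section{Power series, implicit roots, and towers}

In this section we construct the sets $V_\gamma$ and reduce
Theorem~\ref{main} to two statements about words in one variable.

\subsection{Power series}

Let $A=\Qp\series{Y_1,\dotsc,Y_r}$ be the ring of power series in
noncommuting variables. Write $\ord$ for the least degree of a monomial
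occurring in a series. We regard $\FF$ as a subgroup of $A^\times$ through
the Magnus embedding $y_i\mapsto1+Y_i$. Then
$g^\alpha=\exp(\alpha\log g)$ for $g\in\FF$ and $\alpha\in\Zp$.

The \term{depth} of $g$ is $d(g)=\ord(g-1)=\ord(\log g)$. We have
$d([g,h])\geq d(g)+d(h)$. The closed subgroups
$\FF_k=\{g\mid d(g)\geq k\}$ form a central series with trivial
intersection. By Magnus's theorem~\cite[Chapter~5]{MKS}, $F\cap\FF_k$ is
the $k$-th term of the lower central series of $F$.

\begin{lemma}
  \label{facts}
  Let $g,h\in\FF\setminus\{1\}$.
  \begin{enumerate}
  \item The lowest homogeneous component of $\log g$ is a Lie polynomial.
  \item If $g$ and $h$ commute then $\log g$ and $\log h$ are proportional,
    so $d(g)=d(h)$. Otherwise $g$ and $h$ are a basis of a free pro-$p$
    subgroup.
  \item If $g$ and $h$ are conjugate and commute then $g=h$.
  \end{enumerate}
\end{lemma}

\begin{proof}
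  By the Campbell--Hausdorff formula and continuity, $\log g$ is a Lie
  series in the $\log(1+Y_i)$. This gives (1). Closed subgroups of $\FF$
  are free pro-$p$~\cite[Corollary~7.7.5]{RZ}, so the one generated by $g$
  and $h$ is procyclic or free of rank two. This gives (2). The logarithms
  of conjugate elements have the same lowest component, so (3) follows
  from (2).
\end{proof}

\begin{definition}[Parametrized set]
  A map $\Zp^m\to\FF^n$ is \term{polynomial} if every Magnus coefficient of
  every coordinate is a polynomial function over $\Qp$. The image of such
  a map is a \term{parametrized set}.
\end{definition}

Products and inverses of polynomial maps to $\FF$ are polynomial. If $\phi$
is a polynomial map to $\FF$ then so is $(t,\alpha)\mapsto\phi(t)^\alpha$.

\begin{lemma}
  \label{irreducible}
  Let $S$ be the image of a polynomial map $\phi\colon\Zp^m\to\FF^n$, and
  let $f_1,\dotsc,f_k\notin I(S)$. There is $t\in\mathbb{Z}^m$ such that no
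  $f_i$ vanishes at $\phi(t)$. In particular $S$ is irreducible.
\end{lemma}

\begin{proof}
  For each $i$, some coefficient of $f_i(\phi(t))-1$ is a nonzero
  polynomial in $t$. The product of these polynomials is nonzero at some
  integer point.
\end{proof}

\subsection{Implicit roots}

A word in $\FF[x_1,\dotsc,x_n]$ is \term{balanced} if the last variable
$x_n$ has exponent sum zero. The next lemma is a parametrized case of
Shmel'kin's theorem on equations over nilpotent groups~\cite{Shm}.

\begin{lemma}
  \label{roots}
  Let $w$ be a balanced word and let $c\in\FF$. For all $s\in\FF^{n-1}$ and
  $\alpha\in\Zp$, the equation
  \[\xi=c\,w(s,\xi)^{\alpha}\]
  has a unique solution $\xi\in\FF$. If $s=\phi(t)$ for a polynomial map
  $\phi$, then $\xi$ is polynomial in $(t,\alpha)$.
\end{lemma}

\begin{proof}
  Suppose $\xi\equiv\eta$ modulo $\FF_k$. Then $\xi^{-1}\eta$ is central
  modulo $\FF_{k+1}$. As $w$ is balanced, $w(s,\xi)\equiv w(s,\eta)$ modulo
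  $\FF_{k+1}$. So $\xi\mapsto c\,w(s,\xi)^\alpha$ is a contraction of
  $\FF=\varprojlim\FF/\FF_k$, and it has a unique fixed point. The $k$-th
  iterate of $1$ is polynomial in $(t,\alpha)$ and agrees with the fixed
  point in degrees at most $k$.
\end{proof}

When $c=1$ and $\alpha=1/N$, with $N$ prime to $p$, the equation reads
$\xi^N=w(s,\xi)$. If $x_n$ does not occur in $w$, this is an ordinary
adjunction of a root.

\begin{definition}[Adjoining implicit roots]
  For $S\subset\FF^{n-1}$, a balanced word $w$ and $c\in\FF$, put
  \[S[w,c]=\{(s,\xi)\in S\times\FF\mid\xi=c\,w(s,\xi)^\alpha
    \text{ for some }\alpha\in\Zp\}.\]
\end{definition}

If $S$ is parametrized then so is $S[w,c]$, with one more parameter. The set
$S[w,c]$ contains $S\times\{c\}$, and the word $[c^{-1}x_n,w]$ vanishes on
it.

The following two statements are proved in Sections~\ref{degenerating}
and~\ref{powers}. The first is the heart of the paper.

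\begin{theorem}[Degeneration]
  \label{degeneration}
  Let $w\in\FF[x]$ be balanced and let $c\in\FF$ satisfy $w(c)\neq1$. Let
  $\xi_\alpha$ be the solution of $\xi=c\,w(\xi)^\alpha$, and let
  $f\in\FF[x]$.
  \begin{enumerate}
  \item If $f$ vanishes at every $\xi_\alpha$, then $f$ vanishes on $V(w)$.
  \item Suppose $w=[u',u]$ with $u,u'\in\FF[x]$. If $[f,u]$ vanishes at
    every $\xi_\alpha$, then $f$ vanishes on $V(u)$.
  \end{enumerate}
\end{theorem}

\begin{lemma}[Big powers]
  \label{bigpowers}
  Let $k\geq1$ and $u,g_0,\dotsc,g_k\in\FF$, and let $e_1,\dotsc,e_k$ be
  nonzero integers. Suppose that $u\neq1$ and that $[g_i,u]\neq1$ for
  $0<i<k$. Then for some integer $\alpha$
  \[g_0u^{e_1\alpha}g_1\dotsm u^{e_k\alpha}g_k\neq1.\]
\end{lemma}

\subsection{Towers}

We first build a chain of type $\omega$ over a given parametrized set. When
$n=1$ that set is the single point $\FF^0$.

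\begin{lemma}[Towers]
  \label{tower}
  Let $S\subset\FF^{n-1}$ be parametrized, and let
  $u\in F[x_1,\dotsc,x_{n-1}]$ with $u\notin I(S)$. There are balanced
  words $w_k\in F[x_1,\dotsc,x_n]$ and elements $c_k\in F$, with $w_0=u$
  and $c_0=1$, such that the sets $T_k=S[w_k,c_k]$ have the following
  properties for all $k\geq0$.
  \begin{enumerate}
  \item $\overline{T_k}\subset\overline{T_{k+1}}$.
  \item $w_{k+1}\in I(T_k)\setminus I(T_{k+1})$.
  \item If $[f,w_{k+1}]\in I(T_{k+2})$ then $f\in I(T_k)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix $s_0\in S$ with $u(s_0)\neq1$. We arrange inductively that
  $w_k(s_0,c_k)\neq1$. Let $m$ be the depth of this element. Choose
  $g\in F\setminus\{1\}$ with $d(g)>m$, and put
  \[w_{k+1}=[c_k^{-1}x_n,\,w_k],\qquad c_{k+1}=c_kg.\]
  The element $w_k(s_0,c_kg)$ is congruent to $w_k(s_0,c_k)$ modulo
  $\FF_{m+1}$, so it has depth $m$. By Lemma~\ref{facts} it does not
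  commute with $g$. Hence $w_{k+1}(s_0,c_{k+1})\neq1$.

  The word $w_{k+1}$ vanishes on $T_k$, and $(s_0,c_{k+1})\in T_{k+1}$.
  This proves (2).

  For each $j$ let $h_j=w_j(x_1,\dotsc,x_{n-1},c_j)$, regarded as a word in
  $n$ variables. It does not vanish at $(s_0,c_k)$, so $h_j\notin I(T_k)$.
  Since $T_k$ is irreducible, a word lies in $I(T_k)$ as soon as it
  vanishes at all $(s,\xi)\in T_k$ with $h_j(s)\neq1$.

  Let $f\in I(T_{k+1})$, and let $(s,\xi)\in T_k$ with $h_{k+1}(s)\neq1$.
  Apply Theorem~\ref{degeneration}(1) to $w=w_{k+1}(s,x)$ and $c=c_{k+1}$.
  Since $w_{k+1}(s,\xi)=1$, we get $f(s,\xi)=1$. So $f\in I(T_k)$, which
  proves (1).

  Finally let $[f,w_{k+1}]\in I(T_{k+2})$, and let $(s,\xi)\in T_k$ with
  $h_{k+2}(s)\neq1$. Apply Theorem~\ref{degeneration}(2) to
  $w=[c_{k+1}^{-1}x,\,w_{k+1}(s,x)]$ and $c=c_{k+2}$. Again $f(s,\xi)=1$,
  which proves (3).
\end{proof}

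Property (3) is what allows towers to be stacked. When it holds, a
constraint on a new variable disappears entirely over a smaller base.

\begin{lemma}[Freeing a variable]
  \label{freeing}
  Let $S,S'\subset\FF^{n-1}$, with $S$ irreducible, and let $u\notin I(S)$
  be a word in $n-1$ variables. Suppose that $[g,u]\in I(S)$ implies
  $g\in I(S')$ for every such word $g$. Then
  $S'\times\FF\subset\overline{S[u,1]}$.
\end{lemma}

\begin{proof}
  The points of $S[u,1]$ are the pairs $(s,u(s)^\alpha)$. Let
  \[f=g_0x_n^{e_1}g_1\dotsm x_n^{e_k}g_k\in I(S[u,1]),\qquad
    g_i\in\FF[x_1,\dotsc,x_{n-1}].\]
  We show by induction on $k$ that $f$ vanishes on $S'\times\FF$. We may
  assume all $e_i\neq0$. The hypothesis gives $I(S)\subset I(S')$, which
  settles the case $k=0$.

  Suppose $[g_i,u]\in I(S)$ for some $0<i<k$. Then $g_i$ commutes with
  $x_n$ at every point of $S[u,1]$. It also does so on $S'\times\FF$, where
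  $g_i$ vanishes. Replacing $x_n^{e_i}g_ix_n^{e_{i+1}}$ by
  $g_ix_n^{e_i+e_{i+1}}$ therefore lowers $k$ without changing the values
  of $f$ on either set.

  If $k\geq1$ and there is no such $i$, irreducibility gives $s\in S$ with
  $u(s)\neq1$ and $[g_i(s),u(s)]\neq1$ for all $0<i<k$. By
  Lemma~\ref{bigpowers}, $f(s,u(s)^\alpha)\neq1$ for some $\alpha$. This
  contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  By induction on $n$ we construct parametrized sets
  $S^n_\gamma\subset\FF^n$ and words $u^n_\gamma\in F[x_1,\dotsc,x_n]$, for
  $\gamma<\omega^n$, such that:
  \begin{itemize}
  \item[(a)] $\overline{S^n_\beta}\subset\overline{S^n_\gamma}$ whenever
    $\beta<\gamma$;
  \item[(b)] $u^n_\gamma\in I(S^n_\gamma)\setminus I(S^n_{\gamma+1})$;
  \item[(c)] if $[f,u^n_\gamma]\in I(S^n_{\gamma+2})$ then
    $f\in I(S^n_\gamma)$.
  \end{itemize}
  The sets $V_\gamma=\overline{S^n_\gamma}$ are then irreducible by
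  Lemma~\ref{irreducible}. By (a) and (b) they are proper and strictly
  increasing.

  For $n=1$ apply Lemma~\ref{tower} to $S=\FF^0$ and $u=y_1$. Take
  $S^1_k=T_k$ and $u^1_k=w_{k+1}$.

  Let $n>1$, and write $S_\beta$ and $u_\beta$ for the sets and words in
  $n-1$ variables. Write $\beta<\omega^{n-1}$ as $\lambda+j$, where
  $\lambda$ is zero or a limit ordinal and $j$ is finite, and put
  $\beta^*=\lambda+2j$. Then $\beta^*+2<\omega^{n-1}$, and $\beta<\delta$
  implies $\beta^*+2\leq\delta^*$.

  By (a) and (b), $u_{\beta^*}\notin I(S_{\beta^*+2})$. Apply
  Lemma~\ref{tower} to $S=S_{\beta^*+2}$ and $u=u_{\beta^*}$, and call the
  resulting sets and words $T^\beta_k$ and $w^\beta_k$. Each
  $\gamma<\omega^n$ is uniquely of the form $\omega\beta+k$, with
  $\beta<\omega^{n-1}$ and $k$ finite. Define
  \[S^n_{\omega\beta+k}=T^\beta_k,\qquad
    u^n_{\omega\beta+k}=w^\beta_{k+1}.\]
  Lemma~\ref{tower} gives (b) and (c), and gives (a) within each tower.

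  It remains to compare the towers for $\beta<\delta$. For any $S$ we have
  $\overline{S}\times\FF\subset\overline{S\times\FF}$, because the last
  coordinate can be treated as a coefficient. Hence
  \[T^\beta_k\ \subset\ S_{\beta^*+2}\times\FF\ \subset\
    \overline{S_{\delta^*}}\times\FF\ \subset\
    \overline{S_{\delta^*}\times\FF}\ \subset\ \overline{T^\delta_0}.\]
  The last inclusion is Lemma~\ref{freeing} for $S'=S_{\delta^*}$,
  $S=S_{\delta^*+2}$ and $u=u_{\delta^*}$. Its hypothesis is (c) in $n-1$
  variables. This proves (a).
\end{proof}

\section{Degenerating implicit roots}
\label{degenerating}

Fix $w$ and $c$ as in Theorem~\ref{degeneration}. After taking logarithms,
the equation for $\xi_\alpha$ becomes a relation $W=\varepsilon T$, with
$\varepsilon=1/\alpha$. We find normal forms modulo this relation which are
polynomial in $\varepsilon$, and then set $\varepsilon=0$. Rewriting by the
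leading Lyndon word of a relation is the method of Shirshov~\cite{Shi}.

Let $B=\Qp\series{Y_1,\dotsc,Y_r,T}$, with the topology defined by $\ord$.
Extend the Magnus embedding to a homomorphism $f\mapsto\hat f$ from $\FF[x]$
to $B^\times$ by $\hat x=c\exp(T)$. For $\xi\in\FF$ let
$\ev_\xi\colon B\to A$ be the continuous homomorphism that fixes each $Y_i$
and sends $T$ to $\log(c^{-1}\xi)$. Then $\ev_\xi(\hat f)=f(\xi)$.

Put $W=\log\hat w$, and let $J$ be the closed two-sided ideal generated by
$W$. If $\xi\in V(w)$ then $\ev_\xi(J)=0$.

The terms of $W$ not involving $T$ sum to $\log w(c)\neq0$. Let $W_0$ be the
lowest homogeneous component of this sum, and let $m$ be its degree. Give
each $Y_i$ \term{weight} $1$, and give $T$ weight $m$. The coefficient of
the monomial $T$ in $W$ is the exponent sum of $x$ in $w$, which is zero.
Therefore
\[W=W_0+(\text{terms of weight greater than }m).\]

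Order the monomials in the $Y_i$ by length, and then lexicographically. This
is a well-ordering compatible with multiplication. Let $\ell$ be the least
monomial of $W_0$, and let $\kappa\neq0$ be its coefficient. By
Lemma~\ref{facts}, $W_0$ is a Lie polynomial, so $\ell$ is a Lyndon
word~\cite[Theorem~5.1]{Reu}. No nonempty proper prefix of a Lyndon word is
also a suffix. Thus distinct occurrences of $\ell$ in a monomial are
disjoint.

\begin{definition}[Reduced]
  A monomial $v$ in $Y_1,\dotsc,Y_r,T$ is \term{reduced} if $\ell$ is not a
  factor of $v$. For any monomial $v$, let $v^\flat$ be the result of
  replacing every $T$ by $\ell$.
\end{definition}

\begin{lemma}[Division]
  \label{division}
  For each nonreduced monomial $v$ fix a factorization $v=v_1\ell v_2$.
  Every $\Phi\in B$ has an expansion
  \[\Phi=\sum_{v\text{ reduced}}a^\Phi_v(\varepsilon)\,v
    +\sum_{v\text{ not reduced}}b^\Phi_v(\varepsilon)\,
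    v_1(W-\varepsilon T)v_2,\]
  valid for all $\varepsilon\in\Qp$, in which $a^\Phi_v$ and $b^\Phi_v$ are
  polynomials over $\Qp$.
\end{lemma}

\begin{proof}
  Compare monomials first by $v^\flat$, and then by the number of
  occurrences of $T$. The length of $v^\flat$ is the weight of $v$, and
  there are finitely many monomials of each weight. So the monomials can be
  listed in a nondecreasing sequence.

  For nonreduced $v$, every monomial of
  \[v-\kappa^{-1}v_1(W-\varepsilon T)v_2\]
  is strictly greater than $v$. Indeed, replacing $\ell$ by another monomial
  of $W$ increases $v^\flat$. Replacing $\ell$ by $T$ preserves $v^\flat$
  and adds an occurrence of $T$.

  Run through the list. At each nonreduced $v$, cancel its current
  coefficient by subtracting a $\Qp[\varepsilon]$-multiple of
  $v_1(W-\varepsilon T)v_2$. Apart from $v$, only later monomials are
  affected. Each coefficient therefore changes finitely many times, and the
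  process converges to the required expansion.
\end{proof}

\begin{lemma}[Independence]
  \label{independence}
  Let $\alpha\in\Zp\setminus\{0\}$ and write $\ev=\ev_{\xi_\alpha}$. Then
  $\ev(W-\alpha^{-1}T)=0$, and $\ev$ is injective on the space of series
  involving only reduced monomials.
\end{lemma}

\begin{proof}
  Let $\tau=\ev(T)$. Taking logarithms in
  $c^{-1}\xi_\alpha=w(\xi_\alpha)^\alpha$ gives $\tau=\alpha\ev(W)$, which
  is the first claim. Note that $\tau\neq0$, since $w(c)\neq1$.

  Each monomial of $W$ involving $T$ has at least two letters, so its image
  has order greater than $\ord\tau$. Thus $\tau$ and $\alpha\log w(c)$
  agree in degrees at most $\ord\tau$. The lowest component of $\tau$ is
  therefore $\alpha W_0$. It follows that the least monomial of $\ev(v)$ is
  $v^\flat$, for every monomial $v$.

  Suppose $v$ is reduced. An occurrence of $\ell$ in $v^\flat$ must meet one
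  of the blocks substituted for $T$, and hence must equal that block. So $v$
  is recovered from $v^\flat$ by replacing every occurrence of $\ell$ by
  $T$. In other words, $v\mapsto v^\flat$ is injective on reduced
  monomials.

  Given a nonzero series in reduced monomials, choose $v$ in its support
  with $v^\flat$ least. Then $v^\flat$ has nonzero coefficient in the image
  of the series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degeneration}]
  For $\Phi\in B$ let $a^\Phi(\varepsilon)$ be the vector with entries
  $a^\Phi_v(\varepsilon)$. By Lemmas~\ref{division}
  and~\ref{independence},
  \begin{gather}
    \ev_{\xi_\alpha}(\Phi)=\ev_{\xi_\alpha}\Bigl(\sum_v
      a^\Phi_v(1/\alpha)\,v\Bigr)\quad\text{for }\alpha\neq0,
      \label{generic}\\
    \Phi\equiv\sum_v a^\Phi_v(0)\,v\pmod J.\label{special}
  \end{gather}
  Put $\Phi=\log\hat f$.

  (1) By hypothesis $\ev_{\xi_\alpha}(\Phi)=0$ for all $\alpha$.
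  By~\eqref{generic} and Lemma~\ref{independence}, each polynomial
  $a^\Phi_v$ has infinitely many roots, so it is zero. By~\eqref{special},
  $\Phi\in J$. Hence $\log f(\xi)=0$ for every $\xi\in V(w)$.

  (2) Put $U=\log\hat u$. By Lemma~\ref{facts}, $\ev_{\xi_\alpha}(\Phi)$
  and $\ev_{\xi_\alpha}(U)$ are linearly dependent over $\Qp$.
  By~\eqref{generic} and Lemma~\ref{independence}, so are the vectors
  $a^\Phi(1/\alpha)$ and $a^U(1/\alpha)$. Their $2\times2$ minors are
  polynomials in $\varepsilon=1/\alpha$ with infinitely many roots, so the
  minors vanish at $\varepsilon=0$ as well. By~\eqref{special} there is
  $(\lambda,\mu)\neq(0,0)$ with
  \[\lambda U+\mu\Phi\in J.\]

  Now $U\neq0$, because $[u',u](c)\neq1$. Every element of $J$ has order at
  least $\ord W$, and $\ord W>\ord U$ because $\hat w=[\hat u',\hat u]$. So
  $U\notin J$, and consequently $\mu\neq0$. If $\xi\in V(u)$ then also
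  $\xi\in V(w)$. Thus $\ev_\xi$ kills both $U$ and $J$, and hence it kills
  $\Phi$.
\end{proof}

The first part of Theorem~\ref{degeneration} already gives our result on the
line.

\begin{proof}[Proof of Theorem~\ref{line}]
  We begin with two observations. First, $\FF$ is irreducible, since any
  points $\xi_1,\dotsc,\xi_k$ lie in the parametrized set
  $\{\xi_1^{t_1}\dotsm\xi_k^{t_k}\}$. So $\FF$ is not a finite union of
  proper algebraic sets.

  Second, finite unions of algebraic sets are algebraic. The set
  $V(\Sigma)\cup V(\Sigma')$ is cut out by the words $[f,[f',g]]$ with
  $f\in\Sigma$, $f'\in\Sigma'$ and $g\in\FF$. Indeed, if $f(\xi)$ and
  $f'(\xi)$ are nontrivial and $g\neq1$ is deeper than both, then
  $[f(\xi),[f'(\xi),g]]\neq1$ by Lemma~\ref{facts}.

  We may assume $Z\neq\FF$. Choose $c\notin Z\cup E$. There is a word
  $f\in I(Z)$ which vanishes nowhere on $E\cup\{c\}$, and we find it one
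  point at a time. Suppose $f$ is nontrivial at the points treated so far,
  and $f'\in I(Z)$ is nontrivial at the next. Since $\FF$ is torsion-free,
  $f(f')^N$ is nontrivial at all these points for large $N$.

  Choose $g\neq1$ deeper than $f(\xi)$ for all $\xi\in E\cup\{c\}$, and
  deeper than $c^{-1}\xi$ for all $\xi\in E$. The word $w=[f,g]$ is
  balanced, vanishes on $Z$, and vanishes nowhere on $E\cup\{c\}$. Let $V$
  be the closure of the corresponding curve
  $\{\xi_\alpha\mid\alpha\in\Zp\}$. It is irreducible, and it contains $Z$
  by Theorem~\ref{degeneration}(1). The word $[c^{-1}x,w]$ vanishes on $V$.
  It vanishes at no $\xi\in E$, because $w(\xi)$ is nontrivial and deeper
  than $c^{-1}\xi$. So $V$ is disjoint from $E$.

  For the second statement, list the partially ordered set as
  $q_1,q_2,\dotsc$, with each element after its predecessors. We construct
  proper irreducible algebraic sets $V_j$ and points $c_j$ such that
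  $q_i\leq q_j$ implies $V_i\subset V_j$, and such that $c_i\in V_j$ if and
  only if $q_i\leq q_j$. At stage $j$ choose distinct points $c_j$ and
  $c_j'$ outside $V_1\cup\dotsb\cup V_{j-1}$. The sets
  \[Z=\{c_j\}\cup\bigcup_{q_i<q_j}V_i,\qquad
    E=\{c_j'\}\cup\{c_i\mid i<j,\ q_i\not\leq q_j\}\]
  are disjoint by induction and transitivity. The first statement supplies
  $V_j$.
\end{proof}

\section{Big powers}
\label{powers}

For free groups, Lemma~\ref{bigpowers} is due to Baumslag~\cite{Bau62}.
Related results for compact groups and for $\FF$ are in~\cite{BG}
and~\cite{JZ}. We give a proof because we need arbitrary coefficients in
$\FF$. It uses Lubotzky's version of M.~Hall's theorem~\cite{Lub}: a
finitely generated closed subgroup of $\FF$ is a free factor of an open
subgroup.

\begin{lemma}
  \label{freepowers}
  Let $v_1,\dotsc,v_m\in\FF\setminus\{1\}$ be pairwise noncommuting. For
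  some positive integer $\alpha$, the elements
  $v_1^\alpha,\dotsc,v_m^\alpha$ are a basis of an abstract free group.
\end{lemma}

\begin{proof}
  We may assume $m\geq2$. By Lemma~\ref{facts} and Lubotzky's theorem, each
  pair $v_i,v_j$ extends to a basis of an open subgroup $\mathbf{H}_{ij}$.
  Let $\mathbf{H}$ be the intersection of these subgroups, and let $z_i$ be
  the least positive power of $v_i$ that lies in $\mathbf{H}$.

  We claim that $z_i$ and $z_j$ are linearly independent in
  $H_1(\mathbf{H};\Fp)$ for $i\neq j$. Let $D$ be the abstract free group
  on the chosen basis of $\mathbf{H}_{ij}$. Then $\mathbf{H}$ is the
  pro-$p$ completion of $D\cap\mathbf{H}$. In the Schreier graph of
  $D\cap\mathbf{H}$, the elements $z_i$ and $z_j$ are represented by
  embedded cycles with no common edge. This proves the claim.

  Embed $\mathbf{H}$ in a noncommutative power series ring over $\Fp$ by
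  the Magnus map. The linear terms $\Lambda_i$ of the $z_i$ are pairwise
  independent. Let $q\geq m$ be a power of $p$. Then $z_i^q-1=(z_i-1)^q$
  has lowest component $\Lambda_i^{\otimes q}$.

  These $m$ tensors are linearly independent. Given $i$, choose $q$ linear
  functionals that are nonzero on $\Lambda_i$, such that each $\Lambda_j$
  with $j\neq i$ is killed by one of them. Their tensor product is nonzero
  on $\Lambda_i^{\otimes q}$ and kills the others.

  Linearly independent homogeneous elements of the same positive degree
  freely generate a free algebra. Comparing lowest components, we see that
  the substitution $X_i\mapsto z_i^q-1$ is injective on
  $\Fp\series{X_1,\dotsc,X_m}$. The elements $1+X_i$ are a basis of a free
  group, so the $z_i^q$ are too. Take $\alpha$ such that each $v_i^\alpha$
  is a positive power of $z_i^q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bigpowers}]
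  If $g_0\dotsm g_k\neq1$, take $\alpha=0$. Otherwise the product in
  question equals
  \[u_1^{e_1\alpha}\dotsm u_k^{e_k\alpha},\qquad
    u_j=(g_0\dotsm g_{j-1})\,u\,(g_0\dotsm g_{j-1})^{-1}.\]
  Since $[g_j,u]\neq1$ for $0<j<k$, consecutive $u_j$ are distinct. Distinct
  conjugates of $u$ do not commute, by Lemma~\ref{facts}(3). Apply
  Lemma~\ref{freepowers} to the distinct elements among the $u_j$. For the
  resulting $\alpha$, the product is a nonempty reduced word in a free
  basis.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Chains of epimorphisms}

All the words and constants used to define the sets $S^n_\gamma$ have
coefficients in $F$. We can therefore pass to finitely generated groups.

\begin{proof}[Proof of Corollary~\ref{groups}]
  (1) Let $\Gamma=F[x_1,\dotsc,x_n]$, a free group of rank $n+2$, and put
  \[L_\gamma=\Gamma/(\Gamma\cap I(S^n_\gamma)).\]
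  By (a) in the proof of Theorem~\ref{main}, $L_\gamma$ maps onto $L_\beta$
  for $\beta<\gamma$. By (a) and (b), $u^n_\beta$ is a nontrivial element
  of the kernel.

  The set $S^n_\gamma$ is parametrized by
  $(\alpha_1,\dotsc,\alpha_n)\in\Zp^n$ through equations
  \[\xi_i=c_i\,v_i(\xi_1,\dotsc,\xi_i)^{\alpha_i},\qquad i=1,\dotsc,n,\]
  where $c_i\in F$ and $v_i\in F[x_1,\dotsc,x_i]$ is balanced. By
  Lemma~\ref{irreducible}, a given finite subset of $L_\gamma$ is mapped
  injectively by evaluation at some point with all $\alpha_i\in\mathbb{Z}$.
  The image of $L_\gamma$ is the abstract subgroup
  $P=\langle F,\xi_1,\dotsc,\xi_n\rangle$ of $\FF$. We check that $P$ is
  parafree.

  Write $F_k$ and $P_k$ for the terms of the lower central series. Since
  $P_k\subset\FF_k$, the group $P$ is residually nilpotent. In the
  abelianization of $P$, the $i$-th equation expresses $\xi_i$ in terms of
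  $F$ and $\xi_1,\dotsc,\xi_{i-1}$. So $F$ maps onto the abelianization,
  and hence onto every $P/P_k$. The kernel of $F\to P/P_k$ contains $F_k$
  and lies in $F\cap\FF_k=F_k$. Thus $P/P_k\cong F/F_k$ for all $k$.

  (2) Let $\mathbf{G}$ be the free pro-$p$ group on $y_1,y_2,x$. Each
  $\xi\in\FF$ defines a continuous retraction $f\mapsto f(\xi)$ of
  $\mathbf{G}$ onto $\FF$. For any $c\in\FF$, the elements
  $y_1,y_2,c^{-1}x$ are a basis of $\mathbf{G}$. Take the Magnus expansion
  in this basis and substitute $\exp(T)-1$ for the third variable. This
  extends $f\mapsto\hat f$ to $\mathbf{G}$, and the identity
  $\ev_\xi(\hat f)=f(\xi)$ persists by continuity.

  In particular, each coefficient of $f(\xi)$ is a polynomial in finitely
  many coefficients of $\xi$. The proofs of Lemma~\ref{irreducible} and
  Theorem~\ref{degeneration}(1) use nothing else about $f$, so both hold
  for $f\in\mathbf{G}$.

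  Let $T_k$ and $w_k$ be the tower used for $n=1$. Let $\mathbf{N}_k$ be
  the closed normal subgroup of elements of $\mathbf{G}$ that vanish on
  $T_k$. By Lemma~\ref{irreducible}, the group
  $\mathbf{L}_k=\mathbf{G}/\mathbf{N}_k$ is fully residually $\FF$. Since
  $T_k\subset V(w_{k+1})$, Theorem~\ref{degeneration}(1) gives
  $\mathbf{N}_{k+1}\subset\mathbf{N}_k$. The inclusion is proper because
  $w_{k+1}\in\mathbf{N}_k\setminus\mathbf{N}_{k+1}$.
\end{proof}

\end{document}
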